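\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\fpr}{fpr}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}

\begin{document}

\title[Regular cycles in primitive groups]{A short proof of the reduction theorem for regular cycles in finite primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a finite primitive permutation group has an element none of whose cycles is as long as its order. Giudici, Praeger and Spiga showed that the group then arises, by product action, from a subset action of an alternating or symmetric group or from an almost simple classical group. We give a short proof. The affine, diagonal and alternating cases, which make up most of the original argument, are settled by elementary means, without the classification of finite simple groups and without a computer. For the sporadic and exceptional groups we quote known bounds on fixed point ratios.
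\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $g$ be a permutation of a finite set $\Omega$. A cycle of $g$ is \emph{regular} if its length is the order $|g|$ of $g$. There need not be one, as $(1\,2)(3\,4\,5)$ shows, but in primitive groups such elements are rare. The phenomenon was studied for several families of simple groups by Siemons and Zalesskii~\cite{SZ2,SZ1} and by Emmett and Zalesski~\cite{EZ}.

Giudici, Praeger and Spiga~\cite{GPS} conjectured that all primitive examples come from the action of $\Alt(m)$ or $\Sym(m)$ on the $k$-subsets of $\{1,\dots,m\}$, by way of wreath products. Their main result, \cite[Theorem~1.3]{GPS}, reduces the conjecture to the classical groups, which were later treated by Guest and Spiga~\cite{GS}. The purpose of this paper is to give a short proof of that reduction.

\begin{theorem}\label{main}
Suppose that some element of the finite primitive group $G\leq\Sym(\Omega)$ has no regular cycle. Then we can write $\Omega=\Delta^r$, with $r\geq1$, so that
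\[
T^r\trianglelefteq G\leq H\wr\Sym(r)
\]
in product action, where $H\leq\Sym(\Delta)$ is an almost simple primitive group with socle $T$ and some element of $H$ has no regular cycle on $\Delta$. Moreover, either
\begin{enumerate}
\item[(i)] $H$ is $\Alt(m)$ or $\Sym(m)$, acting on the set $\Delta$ of $k$-subsets of $\{1,\dots,m\}$, for some $m\geq5$ and $k\geq1$; or
\item[(ii)] $T$ is a classical group.
\end{enumerate}
\end{theorem}

As in~\cite{GS}, a simple group counts as classical if it is isomorphic to a classical group. This applies to $\Alt(5)\cong\PSL_2(4)$, $\Alt(6)\cong\PSL_2(9)$ and $\Alt(8)\cong\PSL_4(2)$, and also to $G_2(2)'$ and ${}^2G_2(3)'$.

We keep the outline of~\cite{GPS}. An element without a regular cycle gives commuting elements of distinct prime orders whose fixed point sets cover $\Omega$, and one rules this out for each O'Nan--Scott type in turn. The covering criterion, and the argument for product actions that we condense in Section~\ref{product}, are taken from that paper. The simplification lies in the following cases.

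\begin{itemize}
\item \emph{Alternating socle, primitive stabilizer.} Here~\cite{GPS} uses theorems of Mar\'oti and of Guralnick and Magaard, several analytic estimates, and a computer check of the primitive groups of degree at most $144$. We rearrange one cycle of an element of odd prime order $p$. This gives $(p-1)!$ conjugates, and by a theorem of Jordan no two of them have a common fixed point.
\item \emph{Alternating socle, uniform partitions.} One random partition replaces a long series of explicit constructions.
\item \emph{Diagonal type.} A class-size bound valid for every simple group replaces an inspection of the list of simple groups.
\item \emph{Affine type.} Maschke's theorem replaces an induction on Jordan forms.
\end{itemize}

Some of the ideas have older sources. Horo\v{s}evski\u{\i}~\cite{Hor} already reduced to elements of square-free order when he proved that automorphisms of nilpotent groups and of semisimple groups have regular cycles. Bors~\cite{Bors} extended the semisimple case to affine maps, and the first step of our diagonal argument is a quantitative version of his comparison of centralizer indices with the number of primes. Our count of involutions in a coset is the classical argument, associated with G.~A.~Miller, for automorphisms that invert many elements. Playing elements of small support against primitivity goes back to Jordan and Bochert; see~\cite[Section~3.3]{DM}.

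For the sporadic and exceptional groups some information on the individual groups is needed, and we quote it in Lemmas~\ref{BG} and~\ref{LLS}. The second of these, due to Lawther, Liebeck and Seitz~\cite{LLS}, is also used in~\cite{GPS}. The first is a small part of a theorem of Burness and Guralnick~\cite{BG}, which gives, with listed exceptions, the bound $1/(p+1)$ for the fixed point ratio of an element of prime order $p$. Since $\sum_p1/(p+1)$ diverges, that bound does not by itself yield Theorem~\ref{main}. We use it for only $27$ socles.

We need the O'Nan--Scott Theorem~\cite{LPS} in the following form. A finite primitive group $G\leq\Sym(\Omega)$ satisfies one of the following, where $r\geq1$ and wreath products act on $\Omega=\Delta^r$ in product action.
\begin{enumerate}
\item[(1)] $\Omega$ is a vector space $V$ and $G\leq\AGL(V)$.
\item[(2)] $G\leq W\wr\Sym(r)$, where $W$ is one of the groups of diagonal type described in Section~\ref{diagonal}.
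\item[(3)] $T^r\trianglelefteq G\leq H\wr\Sym(r)$, where $H$ is primitive and almost simple with socle $T$.
\end{enumerate}
Twisted wreath products fall under~(2), because they lie in a holomorph $\Hol(T^r)=\Hol(T)\wr\Sym(r)$, and $\Hol(T)$ has diagonal type. Sections~\ref{product}--\ref{AS} treat the various types, and Section~\ref{end} deduces Theorem~\ref{main}.

\section{A basic lemma}\label{basic}

For $x\in\Sym(\Omega)$, let $\Fix(x)$ be the set of fixed points of $x$. The \emph{fixed point ratio} $\fpr(x)=|\Fix(x)|/|\Omega|$ is the probability that $x$ fixes a uniformly random point.

\begin{definition}
A \emph{cover} in $G\leq\Sym(\Omega)$ is a family $(x_p)_{p\in\pi}$ of commuting elements of $G$, indexed by a set $\pi$ of primes, such that each $x_p$ has order $p$, each $\Fix(x_p)$ is non-empty, and $\Omega=\bigcup_{p\in\pi}\Fix(x_p)$.
\end{definition}

\begin{lemma}\label{cover}
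If some element of $G$ has no regular cycle, then $G$ has a cover. Every cover satisfies $|\pi|\geq2$ and $\sum_{p\in\pi}\fpr(x_p)\geq1$.
\end{lemma}

\begin{proof}
If $g$ has no regular cycle, then every point has a non-trivial stabilizer in $\langle g\rangle$. So every point is fixed by $x_p=g^{|g|/p}$ for some prime $p$ dividing $|g|$. Discard those $x_p$ that fix no point. The second statement is immediate, as no $x_p$ fixes all of $\Omega$.
\end{proof}

In each proof in Sections~\ref{affine}--\ref{AS} we assume that $(x_p)_{p\in\pi}$ is a cover and derive a contradiction. Note that $\prod_{p\in\pi}x_p$ has order $\prod_{p\in\pi}p$.

\section{Groups preserving a product structure}\label{product}

\begin{theorem}\label{thm:product}
Let $H\leq\Sym(\Delta)$ with $|\Delta|\geq2$. If all elements of $H$ have regular cycles on $\Delta$, then all elements of $H\wr\Sym(r)$ have regular cycles on $\Delta^r$.
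\end{theorem}

\begin{proof}
Let $g=(h_1,\dots,h_r)\sigma$. Grouping the coordinates according to the cycles of $\sigma$ expresses $\Delta^r$ as a direct product of $\langle g\rangle$-sets. Both the order of $g$ and the length of the cycle through a given point are least common multiples of the corresponding numbers for the factors. So we may assume that $\sigma=(1,\dots,r)$. After conjugation by an element of $H^r$, there is $h\in H$ such that
\[
g\colon(\delta_1,\dots,\delta_r)\mapsto(\delta_r^h,\delta_1,\dots,\delta_{r-1}).
\]
Then $g^r=(h,\dots,h)$, and it suffices to find a cycle of length $r|h|$.

If $h=1$, take a point whose first coordinate differs from all the others. If $h\neq1$, take $\omega=(\delta,\dots,\delta)$ with $\delta$ in a regular cycle of $h$. For $0\leq j<r$, the image of $\omega$ under $g^{ir+j}$ has $j$ coordinates equal to $\delta^{h^{i+1}}$ and $r-j$ equal to $\delta^{h^i}$. These two points of $\Delta$ are different, so the image is $\omega$ only if $j=0$ and $|h|$ divides $i$.
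\end{proof}

\section{Groups of affine type}\label{affine}

\begin{theorem}\label{thm:affine}
If $V$ is a finite vector space, then all elements of $\AGL(V)$ have regular cycles on $V$.
\end{theorem}

\begin{proof}
Let $p_0$ be the characteristic, and let $s$ be the product of the $x_p$ with $p\neq p_0$. Since $|s|$ is prime to $p_0$, we can form the average of the points of an $\langle s\rangle$-orbit, and $s$ fixes this point. Taking it as the origin, we may assume that $s$ is linear. By Maschke's theorem,
\[
V=V_0\oplus V_1\oplus\dots\oplus V_n,
\]
where $s$ acts trivially on $V_0$, and non-trivially and irreducibly on each of $V_1,\dots,V_n$. Let $X$ be the set of vectors whose components in $V_1,\dots,V_n$ are all non-zero.

For $p\neq p_0$, the power $x_p$ of $s$ acts non-trivially on some $V_i$ with $i\geq1$. Its fixed space in $V_i$ is $s$-invariant, hence zero, so $x_p$ fixes no point of $X$. Therefore $p_0\in\pi$ and $X\subseteq\Fix(x_{p_0})$.

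For $i\geq1$ we have $|V_i|\geq3$, so $V_i\setminus\{0\}$ contains more than half of $V_i$ and spans it affinely. Hence $X$ spans $V$ affinely. This forces $x_{p_0}=1$, a contradiction.
\end{proof}

\section{Groups of diagonal type}\label{diagonal}

Let $T$ be a non-abelian simple group, identified with its group of inner automorphisms, and let $\ell\geq2$. Set
\[
W=\{(a_1,\dots,a_\ell)\sigma\in\Aut(T)\wr\Sym(\ell)\mid Ta_1=\dots=Ta_\ell\}.
\]
This group acts faithfully on the set $\Omega$ of right cosets of the subgroup consisting of all $(a,\dots,a)\sigma$. The primitive groups of diagonal type are subgroups of such groups $W$.

Each point of $\Omega$ has a representative $(t_1,\dots,t_\ell)\in T^\ell$. The elements $u_{ij}=t_i^{-1}t_j$ depend only on the point, and they determine it. For a random point, $u_{12},u_{23},\dots,u_{\ell-1,\ell}$ are independent and uniformly distributed in $T$. The element $(a_1,\dots,a_\ell)\sigma$ fixes the point if and only if
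\begin{equation}\label{fixed}
u_{i\sigma,j\sigma}=a_i^{-1}u_{ij}a_j\qquad\text{for all }i,j.
\end{equation}

\begin{theorem}\label{thm:diagonal}
All elements of $W$ have regular cycles on $\Omega$.
\end{theorem}

\begin{proof}
We divide the members $x_p=(a_1,\dots,a_\ell)\sigma$ of the cover into three classes, and bound the contribution of each class to $\sum\fpr(x_p)$.

\smallskip\noindent
\emph{Case: $\sigma=1$.} Let $\rho$ be the set of primes $p\in\pi$ for which this happens, and write $b_p$ for the first coordinate of $x_p$. Since $x_p$ has a fixed point, \eqref{fixed} shows that its coordinates are all conjugate. So $b_p$ has order $p$. At a fixed point, $u_{12}$ conjugates $a_1$ to $a_2$, and hence $\fpr(x_p)\leq1/|b_p^T|$.

The elements $b_p$ commute, so their product $c$ has order $\prod_{p\in\rho}p$. The almost simple group $T\langle c\rangle$ acts on $b_p^T$ by conjugation. The action is faithful, because its kernel does not contain $T$. On this set $c$ fixes $b_p$, and it moves at least $\sum_{p'\in\rho}p'$ points, since every $p'\in\rho$ divides the length of one of its cycles. Thus
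\[
|b_p^T|\geq1+\sum_{p'\in\rho}p'\geq3|\rho|,
\]
and this class contributes at most $1/3$.

\smallskip\noindent
\emph{Case: $\sigma\neq1$ and $p$ is odd.} We may assume that $(1,\dots,p)$ is a cycle of $\sigma$. By~\eqref{fixed}, at a fixed point $u_{12}$ determines $u_{23},\dots,u_{p-1,p}$. So $\fpr(x_p)\leq|T|^{2-p}$, as in~\cite{GPS}. This class contributes at most $\sum_{i\geq1}60^{-i}=1/59$.

\smallskip\noindent
\emph{Case: $\sigma\neq1$ and $p=2$.} We may assume that $\sigma$ interchanges $1$ and $2$, so that $a_1a_2=1$. For $(i,j)=(1,2)$, equation~\eqref{fixed} becomes $(u_{12}a_2)^2=1$. Hence $\fpr(x_2)\leq|I|/|T|$, where $I=\{v\in Ta_2\mid v^2=1\}$.

Fix $1\neq s\in T$. If both $v$ and $vs$ lie in $I$, then $v$ inverts $s$. The elements of $Ta_2$ that invert $s$ lie in a single coset of $C_T(s)$, and a proper subgroup of $T$ has index at least $5$. Therefore
\[
2|I|-|T|\leq|I\cap Is^{-1}|\leq|C_T(s)|\leq|T|/5,
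\]
which gives $\fpr(x_2)\leq3/5$.

\smallskip
Since $\frac13+\frac1{59}+\frac35<1$, this contradicts Lemma~\ref{cover}.
\end{proof}

\section{Almost simple groups}\label{AS}

In this section $G\leq\Sym(\Omega)$ is primitive and almost simple, and its socle $T$ is not classical.

\subsection{Sporadic groups}

We count the Tits group ${}^2F_4(2)'$ as sporadic. The next bound is the special case of~\cite[Theorem~1]{BG} for these socles. For the $26$ sporadic groups proper it is~\cite[Proposition~3.1]{BG}, a finite check made by computer with character tables.

\begin{lemma}[Burness and Guralnick]\label{BG}
If $T$ is sporadic and $x\in G$ has prime order $p$, then either $\fpr(x)\leq1/(p+1)$, or $G=M_{22}{:}2$, $p=2$ and $\fpr(x)=4/11$.
\end{lemma}

\begin{theorem}\label{thm:sporadic}
If $T$ is sporadic, then all elements of $G$ have regular cycles.
\end{theorem}

\begin{proof}
By~\cite{ATLAS}, every element of $\Aut(T)$ has order less than $210=2\cdot3\cdot5\cdot7$. So $|\pi|\leq3$, and $\sum\fpr(x_p)\leq\frac4{11}+\frac14+\frac16<1$.
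\end{proof}

\subsection{Exceptional groups of Lie type}

Let $T$ be an exceptional group over $\mathbb F_q$, other than the Tits group. Let $d$ be the rank of the corresponding algebraic group. Thus $d=2$ for ${}^2B_2(q)$, ${}^2G_2(q)$ and $G_2(q)$, and $4\leq d\leq8$ otherwise. We need only the following weak form of the bounds in~\cite[Theorem~1]{LLS}.

\begin{lemma}[Lawther, Liebeck and Seitz]\label{LLS}
Let $1\neq x\in G$. If $d=2$, then $\fpr(x)\leq\min\{1/7,1/q\}$. If $d\geq4$, then $\fpr(x)\leq1/q^3$.
\end{lemma}

\begin{theorem}\label{thm:exceptional}
If $T$ is exceptional, then all elements of $G$ have regular cycles.
\end{theorem}

\begin{proof}
Put $n=|\pi|$ and $g=\prod x_p$, so that $|g|\geq(n+1)!$. By Lemmas~\ref{cover} and~\ref{LLS} we have $n\geq7$. Moreover, $n\geq q$ if $d=2$, and $n\geq q^3$ if $d\geq4$.

Write $q=p_0^f$ with $p_0$ prime. The group of inner-diagonal automorphisms has index at most $3f$ in $\Aut(T)$. Each of its $p_0'$-elements lies in a maximal torus, and so has order at most $(q+1)^d$; see~\cite[Chapters~24--26]{MT}. As $|g|$ is square-free, it follows that
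\[
|g|\leq3fp_0(q+1)^d\leq3q(q+1)^d.
\]
The right-hand side is at most $12q^3$ if $d=2$, and at most $3(3/2)^8q^9<77q^9$ if $d\geq4$. In both cases $(n+1)!<77n^3$, which is false for $n\geq7$.
\end{proof}

\subsection{Alternating groups}

Now let $T=\Alt(m)$. As $T$ is not classical, $m=7$ or $m\geq9$, and $G$ is $\Alt(m)$ or $\Sym(m)$. Write $[m]=\{1,\dots,m\}$. A point stabilizer of $G$ is a maximal subgroup. If it is intransitive on $[m]$, then $\Omega$ is the set of $k$-subsets of $[m]$ for some $k$. If it is transitive but imprimitive, then $\Omega$ is the set of partitions of $[m]$ into $b$ parts of size $a$, for some $a,b\geq2$. Otherwise it is primitive on $[m]$. We treat the last two possibilities.

\subsubsection{Actions on uniform partitions}

\begin{proposition}\label{partitions}
Let $a,b\geq2$ and $m=ab\geq9$. Then all elements of $\Sym(m)$ have regular cycles on the partitions of $[m]$ into $b$ parts of size $a$.
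\end{proposition}

\begin{proof}
Choose a partition uniformly at random. For $p\in\pi$, let $P\subseteq[m]$ be the support of a $p$-cycle of $x=x_p$. Fix $i\in P$, and let $B$ be the part containing $i$. If $x$ fixes the partition, then one of two events occurs:
\begin{enumerate}
\item[(A)] $B^x=B$, and hence $P\subseteq B$;
\item[(B)] $B^x$ is a part other than $B$, and $p\leq b$.
\end{enumerate}
The probability of (A) is at most $\prod_{j=1}^{p-1}\frac{a-j}{m-j}\leq b^{1-p}$.

Suppose that $b\geq3$. Given $B$, with $i^x\notin B$, the part containing $i^x$ is uniformly distributed among $\binom{m-a-1}{a-1}\geq m-a-1$ sets. At most one of them is $B^x$, so (B) has probability at most $1/(m-a-1)$. There are at most $b-1$ primes $p\leq b$, and therefore
\[
\sum_{p\in\pi}\fpr(x_p)\leq\frac1{b-1}+\frac{b-1}{a(b-1)-1}.
\]
If $b=3$, then $a\geq3$ and this is at most $\frac12+\frac25<1$. If $b\geq4$, it is at most $\frac13+\frac35<1$.

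Suppose that $b=2$, so that $a\geq5$. The events (A) contribute at most $\frac12+\sum_{j\geq1}4^{-j}=\frac56$. Event (B) requires that $p=2$, that $x$ is a product of $a$ disjoint transpositions, and that $B$ contains one point of each. Its probability is thus at most $2^a/\binom{2a}{a}\leq\frac{32}{252}<\frac16$. Again $\sum\fpr(x_p)<1$.
\end{proof}

\subsubsection{Actions with a primitive stabilizer}

We use two classical facts about primitive groups, which go back to Jordan; see~\cite[Theorem~3.3E and Example~3.3.1]{DM}.

\begin{lemma}[Jordan]\label{jordan}
Let $L\leq\Sym(m)$ be primitive, with $\Alt(m)\not\leq L$. Then $L$ contains no cycle of prime length $p\leq m-3$. If $m\geq9$, then $L$ contains no product of two disjoint transpositions.
\end{lemma}

\begin{proposition}\label{primitive}
If the point stabilizers of $G$ are primitive on $[m]$, then all elements of $G$ have regular cycles on $\Omega$.
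\end{proposition}

\begin{proof}
All cycle types in this proof refer to $[m]$, while $\fpr$ refers to $\Omega$. Lemma~\ref{jordan} applies to every point stabilizer. Each member of the cover lies in such a stabilizer, so none is a transposition.

We first note that $p\leq m-3$ for all $p\in\pi$. Otherwise $x_p$ is a $p$-cycle with at most two fixed points, and any other member of the cover, since it commutes with $x_p$, is a transposition. It follows that $x_p$ has two fixed points or two cycles of length $p$, and so it commutes with an odd permutation. Hence all $\Sym(m)$-conjugates of $x_p$ are conjugate in $G$.

Fix $p\in\pi$ and write $x=x_p$. Choose an $x$-invariant set $P\subseteq[m]$ as follows.
\begin{enumerate}
\item[(a)] If $p$ is odd, let $P$ be the support of one $p$-cycle of $x$.
\item[(b)] If $p=2$ and $x$ fixes a point of $[m]$, let $P$ consist of that point and the support of one $2$-cycle.
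\item[(c)] Otherwise $p=2$ and $m$ is even, so $m\geq10$. Let $P$ be the support of two $2$-cycles.
\end{enumerate}
Let $Y$ be the set of conjugates of $x$ under $\Sym(P)$. Then $|Y|=(p-1)!$ in case~(a), and $|Y|=3$ in cases~(b) and~(c).

We claim that no point stabilizer $L$ contains two distinct elements $y,z\in Y$. If it did, then $y^{-1}z$ would be a non-trivial element of $K=L\cap\Sym(P)$. In case~(b) this element is a $3$-cycle, and in case~(c) it is a product of two disjoint transpositions. In case~(a), $y$ normalizes $K$ and is transitive on $P$, so the $K$-orbits in $P$ have equal size. As $|P|=p$ is prime, $K$ is transitive on $P$ and so contains a $p$-cycle. Each case contradicts Lemma~\ref{jordan}, and the claim follows.

Thus the elements of $Y$ have pairwise disjoint fixed point sets in $\Omega$. These sets have the same size, so $\fpr(x)\leq1/|Y|$. Therefore
\[
\sum_{p\in\pi}\fpr(x_p)\leq\frac13+\frac1{2!}+\frac1{4!}+\frac1{6!}+\dots<1,
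\]
contrary to Lemma~\ref{cover}.
\end{proof}

\section{Conclusion}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply the O'Nan--Scott Theorem as stated in Section~\ref{intro}. Theorem~\ref{thm:affine} excludes case~(1), and Theorems~\ref{thm:product} and~\ref{thm:diagonal} exclude case~(2). So $T^r\trianglelefteq G\leq H\wr\Sym(r)$, where $H\leq\Sym(\Delta)$ is primitive and almost simple with socle $T$. By Theorem~\ref{thm:product}, some element of $H$ has no regular cycle on $\Delta$.

If $T$ is classical, then (ii) holds. If not, the classification of finite simple groups and Theorems~\ref{thm:sporadic} and~\ref{thm:exceptional} show that $T=\Alt(m)$, with $m=7$ or $m\geq9$. By Propositions~\ref{partitions} and~\ref{primitive}, a point stabilizer of $H$ is intransitive on $[m]$. Hence $\Delta$ is the set of $k$-subsets of $[m]$ for some $k$, and (i) holds.
\end{proof}

The classification is used only for the O'Nan--Scott Theorem, for the list of possible socles, and for the sporadic and exceptional groups. Theorems~\ref{thm:product}, \ref{thm:affine} and~\ref{thm:diagonal} and Propositions~\ref{partitions} and~\ref{primitive} are independent of it.

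\end{document}
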